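\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{condition}[definition]{Condition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
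\newcommand{\pn}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title{Mixed normal limit theorems for semimartingales\\ are automatically feasible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable central limit theorem is called feasible if its random conditional variance can be estimated consistently. We prove that feasibility follows from the limit theorem itself. If a statistic of high-frequency observations has a centred mixed normal limit throughout a $\sigma$-compact model, then a weighted average of the same statistic over coarser sampling frequencies yields a consistent estimator of the conditional variance. No additivity, moment bound or formula for the variance is needed. Under mild regularity the usual semimartingale models are $\sigma$-compact, including those with leverage, rough volatility and jumps of infinite variation. We also determine how far this principle extends: a closed family of limit laws on the line is automatically feasible if and only if none of its members is a proper mixture of members. In particular, the principle fails for normal limits with a conditional bias. It also fails if the limit theorem is only assumed under the true law.
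\end{abstract}

\medskip
\textit{Keywords and Phrases:} Asymptotic conditional variance; feasible central limit theorem; high-frequency statistics; It\^o semimartingale; minimax theorem; stable convergence

\section{Introduction}

Most estimators in high-frequency statistics come with a stable central limit theorem. A statistic $T_n$, computed from $n$ observations of a semimartingale on a fixed interval, approximates a random quantity $\theta$, and the rescaled error $r_n(T_n-\theta)$ converges to a variable which is centred normal conditionally on the path. Many results of this type are collected in \cite{JP} and \cite{AJ}. To obtain confidence intervals one also needs an estimator of the conditional variance $V$. This is normally a second piece of work, which starts from a formula for $V$ and has to be repeated for each new statistic.

Several methods have been designed to avoid this second step. \cite{Kal} compares an estimator at two sampling frequencies over short blocks of time. \cite{CPTV} use subsampling. They take as their guiding principle that the method should work whenever a central limit theorem holds, and they verify this for power and bipower variations, including truncated and pre-averaged versions. \cite{MZ} treat general estimators of the integral of a spot process, assuming that the error consists of a martingale and edge effects. \cite{Vet} showed that the last two methods break down when jumps contribute to the limit. He raised the question whether there are universal estimators of $V$, which depend on the original statistic only, and he constructed one for power variations in the absence of common jumps of price and volatility.

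All these results use the form of the statistic or of its error. For stationary mixing data the situation is much better, since the subsampling theorem of \cite{PR} applies to any statistic which has a limit law at a known rate. There is no obvious analogue on a fixed time interval. The limit law is random, and only one path is observed. A part of this path does not resemble the whole, and each jump occurs only once.

We show that the limit theorem is nevertheless all that is needed, provided that it holds throughout a $\sigma$-compact model. This answers the question of \cite{Vet} for general statistics. The estimator is built from the errors which the statistic makes at coarser frequencies. These errors are averaged with deterministic weights, and the weights solve a convex minimax problem in which neither $\theta$ nor $V$ appears. The method works because a centred normal law is not a mixture of other centred normal laws. We prove that this property is exactly what makes a family of limit laws automatically feasible. We also prove that averaging over frequencies succeeds whenever any estimator of the limit law does. These are results on what can be estimated, and we do not claim that the weights are easy to compute.

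Several ingredients have a history. Averages over sample sizes are the subject of almost sure central limit theory (\cite{BC}), and \cite{DT} use them to estimate quantiles of rank statistics. That theory needs control of the dependence between different sample sizes. Under one fixed law it is known that stable convergence turns into strong convergence after averaging along a subsequence, and that weak convergence to extreme points is strong; see \cite{Vis} and \cite{Bal}. The subsequence depends on the law, however, so it does not define an estimator. Our main step is to remove this dependence. The separation argument which we use is related to one of \cite{OR} on functionals of the first Baire class. Topological conditions for consistent estimation and testing from independent samples go back to \cite{LS} and \cite{DP}; see \cite{BSGM} for recent work. One of our counterexamples borrows the problem of testing for rationality from \cite{Cov}.

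Section \ref{sec:setting} introduces the models. Section \ref{sec:results} describes the estimator and states the results, first for mixed normal limits and then for general ones. Section \ref{sec:concl} concludes, and Section \ref{sec:proofs} contains all proofs.

\section{Setting}\label{sec:setting}

Let $\D$ be the Skorokhod space of c\`adl\`ag paths $[0,1]\to\R^d$ which start at zero. A process $X$ with an unknown law $P$ on $\D$ is observed at the times $i/n$, and we write $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$. Sets of probability measures always carry the topology of weak convergence.

\begin{definition}
A \emph{model} is the union $\cM$ of compact sets $\cM_1\subset\cM_2\subset\ldots$ of laws on $\D$ without fixed times of discontinuity. The model is \emph{diffuse} if, for all $k,m\in\N$ and $\eps>0$,
\[
P\big((X_{t_1},\ldots,X_{t_m})\in A\big)\to0
\]
as the Lebesgue measure of the Borel set $A$ tends to zero, uniformly over $P\in\cM_k$ and over times $0=t_0<\ldots<t_m\le1$ with $t_i-t_{i-1}\ge\eps$.
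\end{definition}

By a \emph{statistic} we mean a continuous function of finitely many values of $X$. In a diffuse model we admit all Borel functions.

The models of interest consist of It\^o semimartingales
\begin{equation}\label{ito}
X_t=\int_0^tb_s\,ds+X^c_t+\int_0^t\!\!\int x\,\big(\mu^X(ds,dx)-F_s(dx)ds\big).
\end{equation}
Here $X^c$ is a continuous martingale with quadratic covariation $\int_0^tc_s\,ds$, and $\mu^X$ is the jump measure of $X$, with compensator $F_s(dx)ds$. We set $\sigma=c^{1/2}$. The $p$-variation of a path $c$ is the supremum of $(\sum_i|c_{t_i}-c_{t_{i-1}}|^p)^{1/p}$ over all partitions of $[0,1]$. The following conditions involve an integer $k$ which may be arbitrarily large and need not be known.

\begin{condition}\label{condA}
We have $|b_t|\le k$ and $|c_t|\le k$, and $c$ is c\`adl\`ag with $k$-variation at most $k$. The measure $F_t$ is carried by $\{0<|x|\le k\}$ and satisfies $\int|x|^{2-1/k}F_t(dx)\le k$.
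\end{condition}

Discontinuous statistics, such as truncated variations, will be covered under a little more.

\begin{condition}\label{condB}
Condition \ref{condA} holds, the eigenvalues of $c_t$ are at least $1/k$, and $\E|c_t-c_s|\le k|t-s|^{1/k}$ for $s,t\in[0,1)$.
\end{condition}

Let $\cA$ and $\cB$ be the sets of laws of all processes which satisfy Condition \ref{condA} and Condition \ref{condB}, respectively, for some $k$. To describe submodels, put
\[
B_t=\int_0^tb_s\,ds,\qquad C_t=\int_0^tc_s\,ds,\qquad G(dt,dx)=|x|^2F_t(dx)dt,
\]
with the uniform topology for $B$ and $C$ and the weak topology for $G$. Let $\Theta_k$ be the set of all laws of $(X,B,C,G)$ under Condition \ref{condA}.

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[(a)] Each $\Theta_k$ is compact, and $\cA$ is a model. We still obtain a model if we restrict each $\Theta_k$ to a closed subset, and also if we then discard some coordinates of $X$.
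\item[(b)] $\cB$ is a diffuse model.
\end{itemize}
\end{lemma}

\begin{remark}\label{rem:model}
(i) The usual additional assumptions in central limit theorems can be enforced by closed restrictions. Examples are continuity of $X$, a bound on $\int|x|^rF_t(dx)$ for a given $r\in[0,2)$, a bound on the $k$-variation of $b$, and a H\"older bound on the paths of $c$. By applying the lemma to $(X,\sigma-\sigma_0)$ one can require that $\sigma$ is itself an It\^o semimartingale, that it is bounded away from zero, or that it never jumps together with $X$.

(ii) We say that a process $X$ is \emph{locally in} $\cM$ if for each $\eps>0$ it coincides, outside an event of probability $\eps$, with a process whose law is in $\cM$. All our consistency results extend to such processes, because the statistics and their limits agree on the event where the two processes do. Stopping and removing large jumps shows that an It\^o semimartingale is locally in $\cA$ if its drift is locally bounded, $\int(|x|^r\wedge1)F_t(dx)$ is locally bounded for some $r<2$, and $c$ is c\`adl\`ag with finite $p$-variation for some $p<\infty$. The last property holds for all semimartingales and all H\"older continuous processes. The process is locally in $\cB$ if, in addition, $c_t$ and $c_{t-}$ are invertible and $c$ is either H\"older continuous or an It\^o semimartingale with locally bounded characteristics. The dependence between $X$ and its characteristics is never restricted. \qed
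\end{remark}

\section{Results}\label{sec:results}

\subsection{Averages over sampling frequencies}

A sequence $Z_n$ converges stably under $P$ with \emph{conditional limit law} $Q$, a random probability measure, if
\begin{equation}\label{stable}
f(Z_n)\longrightarrow\int f\,dQ\quad\text{weakly in }L^2(P)
\end{equation}
for each bounded continuous $f$. When the $Z_n$ are functions of the path, so are these weak limits. It therefore makes no difference whether we work on $\D$ or on a larger probability space. The following is our only assumption on the statistic.

\begin{condition}\label{condCLT}
$T_n=T_n(X_{1/n},\ldots,X_1)$ are $\R^q$-valued statistics, and $r_n\to\infty$ are known positive numbers. For every $P$ in a model $\cM$ there is a random vector $\theta$ such that $Z_n=r_n(T_n-\theta)$ converges stably. Its conditional limit law is denoted by $Q$.
\end{condition}

Both $\theta$ and $Q$ may depend on $P$ and on the path in any way. For $m\in\N$ let $m'$ be the smallest integer larger than $m$ with $r_{m'}\ge mr_m$, and set
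\[
\xi_m=r_m(T_m-T_{m'})=Z_m-\frac{r_m}{r_{m'}}Z_{m'}.
\]
Then $\xi_m$ also converges stably with conditional limit law $Q$. Since the observation grids are not nested, we let $\xi^n_m$ denote $\xi_m$ with each $X_t$ replaced by $X_{\lfloor nt\rfloor/n}$.

Let $\cW_j$ be the set of finitely supported probability vectors $w=(w_m)$ on $\{j,j+1,\ldots\}$, and let $\cW_{j,n}$ consist of those supported by $\{j,\ldots,n\}$. A \emph{frequency average} is an estimator of the form
\[
\widehat Q_n=\sum_mw^n_m\,\delta_{\xi^n_m},\qquad w^n\in\cW_{j_n,n},\quad j_n\to\infty,
\]
with deterministic weights. We always choose the weights by the same rule. Given a loss $\rho_w(P)\le2$, to be specified below, set
\begin{equation}\label{risk}
R_{j,n}(w)=\sup_{P\in\cM_j}\max\Big\{\rho_w(P),\ \sum_mw_m\E_P\big[|\xi^n_m-\xi_m|\wedge1\big]\Big\}.
\end{equation}
For our losses this is a continuous convex function of $w\in\cW_{j,n}$. Let $j_n$ be the largest $j\le n$ for which its minimum is at most $2/j$, and let $w^n$ be a minimizer for this $j$. We call $w^n$ the \emph{minimax weights} for $\rho$. That $j_n\to\infty$ will be part of the assertions.

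\subsection{The mixed normal case}

Let $q=1$ and consider the loss
\begin{equation}\label{loss}
\rho_w(P)=\E_P\bigg[\Big(\sum_mw_m\cos\xi_m\Big)^2-\sum_mw_m\cos\big(\sqrt2\,\xi_m\big)\bigg].
\end{equation}
Its minimax weights are determined by the statistic, the rate and the model. Our estimator of the conditional variance is
\[
\widehat V_n=-2\log\max\Big\{\sum_mw^n_m\cos\xi^n_m,\ \frac1n\Big\}.
\]

\begin{theorem}\label{thm:main}
Suppose that Condition \ref{condCLT} holds, and that for each $P\in\cM$ we have $Q=\cN(0,V)$ with some random variable $V\ge0$. Then
\[
\widehat V_n\pn V\qquad\text{for every }P\in\cM.
\]
In particular, $r_n(T_n-\theta)/\widehat V_n^{1/2}$ converges stably to $\cN(0,1)$ on the set $\{V>0\}$.
\end{theorem}

Conditional covariance matrices are obtained by applying the theorem to linear combinations of the components of $T_n$.

\begin{remark}
Let us explain the choice of the loss. Put $a=e^{-V/2}$. By \eqref{stable}, $\cos\xi_m$ converges weakly to $a$. We would like to minimize the mean squared error of $\sum_mw_m\cos\xi_m$, which for weights on large $m$ is close to
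\[
\E_P\Big[\Big(\sum_mw_m\cos\xi_m\Big)^2\Big]-\E_P[a^2].
\]
The second term is unknown. For a normal law, however, $a^2$ is again a weak limit of observable variables, namely of $\cos(\sqrt2\,\xi_m)$. This leads to \eqref{loss}. For every prior on $\cM_j$ some weights make the average loss small, and the minimax theorem then provides weights which do so for all $P\in\cM_j$ at once. No uniformity in the limit theorem is required. \qed
\end{remark}

\begin{example}
By Remark \ref{rem:model}, Theorem \ref{thm:main} applies to the three regimes for power variations studied in \cite{Vet}. It applies equally to the centred mixed normal limits of multipower and truncated variations in \cite{JP}, and to the efficient estimators of volatility functionals in \cite{JR}. In each case we restrict the published theorem to a submodel of $\cA$ or $\cB$ and use its statement only. Statistics which are not sums, such as implicitly defined estimators or those with data-driven tuning parameters, need no separate treatment. \qed
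\end{example}

\subsection{General limit laws}

We now ask which property of the normal law is responsible for Theorem \ref{thm:main}. For a finite signed measure $\nu$ on $\R^q$ with Fourier transform $\widehat\nu$ set
\[
\|\nu\|^2=\int|\widehat\nu(u)|^2\gamma(du)=\iint e^{-|x-y|^2/2}\nu(dx)\nu(dy),
\]
where $\gamma$ is the standard normal law. On probability measures this norm metrizes weak convergence.

\begin{definition}
A family $\cL$ of probability measures is \emph{pure} if each of its members is an extreme point of the closed convex hull $\cC$ of $\cL$ in the space of probability measures.
\end{definition}

We show in Section \ref{sec:pure} that a closed family is pure if and only if no member can be written as $\int\nu\,\Pi(d\nu)$ with a probability measure $\Pi$ on $\cL$ other than a point mass.

\begin{theorem}\label{thm:pure}
\begin{itemize}
\item[(a)] Let $\cL$ be pure. Suppose that Condition \ref{condCLT} holds with $Q\in\cL$ almost surely for each $P\in\cM$. Then the minimax weights for the loss
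\[
\rho_w(P)=\E_P\Big[\inf_{\nu\in\cC}\Big\|\sum_mw_m\delta_{\xi_m}-\nu\Big\|\Big]
\]
give $\|\widehat Q_n-Q\|\pn0$ for every $P\in\cM$.
\item[(b)] Let $\cL$ be a closed family of laws on $\R$ which is not pure, and let $d=1$. Then there are statistics $T_n$ such that $n^{1/4}(T_n-[X,X]_1)$ converges stably with $Q\in\cL$ for every $P\in\cB$, but no sequence of Borel functions of the observations is consistent for $Q$ for all scaled Brownian motions $X=\sigma W$, $\sigma^2\in[1,2]$.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:bias}
The centred normal laws on $\R^q$ form a pure family. Indeed, suppose that $e^{-u^\top Vu/2}=\int e^{-u^\top\Sigma u/2}\,\Pi(d\Sigma)$ for all $u$. Comparing $u$ with $\sqrt2\,u$ shows that the integrand has variance zero. The same argument, with $2^{1/\alpha}u$, applies to the symmetric stable laws on $\R$ of a given index $\alpha$.

The family of all normal laws is not pure, since $\cN(0,2)$ is a mixture of the laws $\cN(x,1)$. In this case the proof of part (b) produces a statistic which has a conditionally normal limit for every $P\in\cB$, with conditional variance
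\[
V=\begin{cases}1&\text{if }[X,X]_{1/2}\text{ is rational},\\2&\text{otherwise}.\end{cases}
\]
This variance cannot be estimated. Thus the assumption of a centred limit cannot be removed from Theorem \ref{thm:main}. \qed
\end{example}

An important source of non-normal limits is common jumps of $X$ and $\sigma$. The limits in Theorems 5.1.2 and 5.4.2 of \cite{JP} then become normal only after conditioning on additional uniform variables, which describe the positions of the jumps within their sampling intervals. At a coarse frequency these positions can be observed, and this restores purity.

Let $J\le\infty$ be the number of jumps of $X$. Order the jump times $S_1,S_2,\ldots$ by decreasing $|\Delta X_{S_l}|$, with the later jump first in case of a tie. Let $\kappa_{n,l}$ be the fractional part of $nS_l$ for $l\le J$, and set $\kappa_{n,l}=2$ for $l>J$. Let $\lambda_J$ be the law on $[0,2]^{\N}$ under which the first $J$ coordinates are independent and uniform on $[0,1]$ and the others equal $2$.

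\begin{corollary}\label{cor:cojump}
Suppose that Condition \ref{condCLT} holds with $q=1$ in a diffuse model $\cM\subset\cA$. Assume that for each $P\in\cM$ the pair $(Z_n,(\kappa_{n,l})_{l\ge1})$ converges stably to $(Z,\kappa)$, where $\kappa$ has law $\lambda_J$ given $X$, and $Z$ is centred normal given $(X,\kappa)$. Then there is a frequency average with $\|\widehat Q_n-Q\|\pn0$ for every $P\in\cM$.
\end{corollary}

Theorem \ref{thm:pure} concerns all limit theorems with limits in a given family. There is also an exact criterion for an individual limit theorem. Although $Q$ is random, the criterion involves only one number for each $P$.

\begin{theorem}\label{thm:baire}
Suppose that Condition \ref{condCLT} holds in a diffuse model. The following are equivalent.
\begin{itemize}
\item[(a)] Some sequence of Borel functions of the observations is consistent for $Q$ for every $P\in\cM$.
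\item[(b)] The function $P\mapsto\E_P\|Q\|^2$ is a pointwise limit of continuous functions on $\cM$.
\item[(c)] Some frequency average is consistent for $Q$ for every $P\in\cM$.
\end{itemize}
\end{theorem}

\subsection{The role of the model}

The theorem of \cite{PR} needs a limit law under the true distribution only, whereas Condition \ref{condCLT} refers to a whole model. Some assumption of this kind is unavoidable, even for constant volatility and for estimators tailored to the statistic.

\begin{theorem}\label{thm:single}
Let $d=1$. There are Borel statistics $T_n$ and a family of processes $X=\sigma W$, with $\sigma^2\in[1,2]$ a random variable independent of $W$, such that the following holds. For each member of the family, $n^{1/4}(T_n-[X,X]_1)$ converges stably to $\cN(0,V)$ with a constant $V\in\{1,2\}$. No sequence of Borel functions of the observations is consistent for $V$ throughout the family.
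\end{theorem}

\begin{remark}
Apart from the change of grids, the proofs of Theorem \ref{thm:main} and Theorem \ref{thm:pure} (a) only use that the laws of the sequence $(\xi_m)$ form a $\sigma$-compact set. They therefore apply to any experiment in which the $\xi_m$ become observable one after the other. One example is a continuous statistic of noisy observations $X_{i/n}+\epsilon_{i/n}$ on dyadic grids, where the noise is i.i.d., independent of $X$, and has an unknown law with finite variance. The convergence must then be stable with respect to both $X$ and the noise. \qed
\end{remark}

\section{Conclusion}\label{sec:concl}

A centred mixed normal limit theorem on a $\sigma$-compact model always supplies its own variance estimator. The reason is that the possible limit laws are extreme points of their convex hull. The form of the statistic and the presence of jumps play no role. Theorems \ref{thm:pure} (b) and \ref{thm:single} show that neither the assumption on the limit laws nor the one on the model can simply be dropped.

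This generality has a price. The rate $r_n$ must be known, we obtain no rate of convergence for $\widehat V_n$, and \eqref{risk} contains a supremum over an infinite-dimensional set. Explicit estimators remain preferable in practice where they are available. Moreover, our semimartingale models require finite $p$-variation of the volatility and a jump activity index below two, which \cite{Vet} does not need for power variations. We do not know whether automatic feasibility holds without these restrictions.

\section{Proofs}\label{sec:proofs}

Throughout, $K$ is a constant which may depend on $d$ and $k$ and may change from line to line. Under Condition \ref{condA} we have
\begin{equation}\label{est1}
\E\big[|X_t-X_s|^2\mid\cF_s\big]\le K(t-s),
\end{equation}
and the same holds if $s$ is a stopping time and $t\ge s$ is $\cF_s$-measurable. Under Condition \ref{condB} the process $W=\int\sigma^{-1}dX^c$ is a Brownian motion. With $\alpha=2-1/k$, the Burkholder--Davis--Gundy inequality bounds the conditional $\alpha$-th moment of the increment of the last term in \eqref{ito} by $K(t-s)$. Hence
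\begin{equation}\label{est2}
\E\big[|X_t-X_s-\sigma_s(W_t-W_s)|\mid\cF_s\big]\le K(t-s)^{1/\alpha}+K\,\E\Big[\int_s^t|\sigma_u-\sigma_s|^2du\Bigm|\cF_s\Big]^{1/2}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:model}}

\emph{Part (a).} This is a standard argument with martingale problems; see \cite{LN} for related compactness results. Let $\Gamma_k$ be the set of deterministic triples $(B,C,G)$ allowed by Condition \ref{condA}. We claim that it is compact. For $B$ and $C$ this follows from the Arzel\`a--Ascoli theorem and Helly's selection principle: a bounded sequence of functions with bounded $k$-variation has a pointwise convergent subsequence (\cite{MO}). Neither taking the limit nor passing to its c\`adl\`ag version increases the bound on the $k$-variation. The measures $G$ live on $[0,1]\times\{|x|\le k\}$ and are characterized by
\[
\int\phi(t)|x|^{-1/k}G(dt,dx)\le k\int_0^1\phi(t)\,dt\qquad\text{for all continuous }\phi>0,
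\]
where $|0|^{-1/k}=\infty$. This bounds their mass, and it is a closed condition by lower semicontinuity.

For $u\in\R^d$ set
\begin{align*}
A^u_t&=iu^\top B_t-\tfrac12u^\top C_tu+\int_0^t\!\!\int\frac{e^{iu^\top x}-1-iu^\top x}{|x|^2}\,G(ds,dx),\\
M^u_t&=e^{iu^\top X_t}-\int_0^te^{iu^\top X_s}\,dA^u_s.
\end{align*}
By Theorem II.2.42 in \cite{JS}, $X$ is a semimartingale with the characteristics encoded by $(B,C,G)$ if and only if all $M^u$ are local martingales. The $M^u$ are bounded. Thus $\Theta_k$ is the set of laws on $\D\times\Gamma_k$ under which they are martingales in the filtration generated by $X$, $B$, $C$ and $G$ up to the current time.

The set $\Theta_k$ is tight by \eqref{est1} and Aldous' criterion. The bound $\E|X_t-X_s|^2\le K|t-s|$ passes to weak limits, so these have no fixed times of discontinuity. The functions $A^u$ are uniformly Lipschitz. They depend continuously on $(B,C,G)\in\Gamma_k$, since the last integrand in $A^u_t$ is bounded and continuous off $\{x=0\}$, and $G$ charges neither this set nor $\{s=t\}$. Hence $M^u_t$ is continuous at each point of $\D\times\Gamma_k$ where $X$ has no jump at $t$. The martingale property therefore passes to weak limits, and $\Theta_k$ is compact. The other claims follow because closed subsets, continuous images and finite unions of compact sets are compact.

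\emph{Part (b).} The bound on the eigenvalues is a closed condition on $C$. By right continuity, the moment bound in Condition \ref{condB} is equivalent to the closed conditions
\[
\E\big|(C_{t+h}-C_t)-(C_{s+h}-C_s)\big|\le kh|t-s|^{1/k}.
\]
So $\cB$ is a model. To show that it is diffuse we use the freezing method of \cite{FP} and \cite{DF}. With $\eta=1/(8k)$, \eqref{est2} and Condition \ref{condB} give
\[
\E\big|X_t-X_{t-\tau}-\sigma_{t-\tau}(W_t-W_{t-\tau})\big|\le K\tau^{1/2+2\eta}.
\]
Let $O\subset\R^d$ be an open set which depends measurably on $\cF_{t-\eps}$ and has Lebesgue measure at most $\delta$. Let $\phi_u$ be the convolution of $1_O$ with $\cN(0,u^2I)$. For $u\le\eps$ define $\tau\le u$ by $u=\tau^{1/2+\eta}$. The function $\phi_u-\phi_{u/2}$ has Lipschitz constant at most $K/u$. Its convolution with $\cN(0,\tau c_{t-\tau})$ is bounded by $Ku/\sqrt\tau$, because the convolution of $1_O$ with this law has Lipschitz constant at most $K/\sqrt\tau$. Therefore
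\[
\big|\E[\phi_u(X_t)-\phi_{u/2}(X_t)]\big|\le K\frac{\tau^{1/2+2\eta}}u+K\frac u{\sqrt\tau}\le Ku^\eta.
\]
We sum this bound over $u,u/2,u/4,\ldots$ and apply Fatou's lemma, noting that $\phi_u\to1$ on $O$ as $u\to0$. This gives
\[
P(X_t\in O)\le\E[\phi_u(X_t)]+Ku^\eta\le Ku^{-d}\delta+Ku^\eta.
\]
Hence $P(X_t\in O)\to0$ uniformly as $\delta\to0$.

Now let $A\subset\R^{dm}$ have measure less than $\delta^2$. We may assume that $A$ is open. The set of $y\in\R^{d(m-1)}$ whose section $A_y$ has measure larger than $\delta$ has itself measure at most $\delta$. When $y=(X_{t_1},\ldots,X_{t_{m-1}})$ is outside this set, we apply the preceding bound to $O=A_y$. Induction on $m$ finishes the proof. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:baire}}

All positive results rest on the following lemma.

\begin{lemma}\label{lem:minimax}
Let $\cK$ be a compact set of laws on a Polish space, and let $Y_m$ be uniformly bounded Borel maps from this space into a separable Hilbert space $H$. Suppose that $Y_m$ converges weakly in $L^2(P;H)$ to some $Y^P$, for each $P\in\cK$. Let $\Phi:H\to\R$ be convex and Lipschitz on bounded sets, and let $g_m:\cK\to[0,1]$ be continuous with $g_m(P)\to\E_P[\Phi(Y^P)]$. Assume that
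\[
\rho_w(P)=\E_P\Big[\Phi\Big(\sum_mw_mY_m\Big)\Big]-\sum_mw_mg_m(P)
\]
is continuous in $P$ for each $w\in\cW_1$. Then, for every $j$,
\[
\inf_{w\in\cW_j}\max_{P\in\cK}\rho_w(P)\le0.
\]
\end{lemma}

\noindent\textbf{Proof:} Suppose that $\max_P\rho_w(P)\ge\eps>0$ for all $w\in\cW_j$. Since $\rho_w$ is convex in $w$, the set
\[
\{g\in C(\cK):g\ge\rho_w\text{ for some }w\in\cW_j\}
\]
is convex. It is disjoint from the open convex set $\{g:\max g<\eps\}$. By the theorems of Hahn--Banach and Riesz, a nonzero signed measure $\pi$ on $\cK$ separates the two sets, taking the smaller values on the second. The second set is stable under subtracting nonnegative functions, so $\pi\ge0$, and we may assume that $\pi$ is a probability measure. Then
\begin{equation}\label{sep}
\int\rho_w\,d\pi\ge\eps\qquad\text{for all }w\in\cW_j.
\end{equation}

Let $\bar P=\int P\,\pi(dP)$. The sequence $(Y_m)$ is bounded in $L^2(\bar P;H)$, so it has a weakly convergent subsequence. By Mazur's lemma there are $v^i\in\cW_i$ such that $\bar Y_i=\sum_mv^i_mY_m$ converges in $L^2(\bar P;H)$. After passing to a subsequence it converges $\bar P$-almost surely. For $\pi$-almost every $P$ it then converges $P$-almost surely, and hence in $L^2(P;H)$. The limit must be $Y^P$, because $\bar Y_i\to Y^P$ weakly. It follows that $\rho_{v^i}(P)\to0$ for $\pi$-almost every $P$. By dominated convergence this contradicts \eqref{sep}. \qed

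\medskip
The next lemma provides the continuity assumption and deals with the grids.

\begin{lemma}\label{lem:cont}
For each bounded statistic $\Psi$ the map $P\mapsto\E_P[\Psi]$ is continuous on $\cM_k$. Moreover, for fixed $k$ and $m$,
\[
\sup_{P\in\cM_k}\E_P\big[|\xi^n_m-\xi_m|\wedge1\big]\to0\qquad\text{as }n\to\infty.
\]
\end{lemma}

\noindent\textbf{Proof:} Let $P_i\to P$ in $\cM_k$, and realize these laws by processes $X^i$ which converge almost surely to $X$ in $\D$. As $P$ has no fixed times of discontinuity, $X^i_{t_i}\to X_t$ almost surely whenever $t_i\to t$. For continuous statistics this proves the first claim, and by compactness of $\cM_k$ also the second. By the theorems of Lusin and Tietze, a Borel function on a Euclidean space agrees with a continuous one, with the same bound if it is bounded, outside a set of arbitrarily small Lebesgue measure. In a diffuse model this set has uniformly small probability. The same is true on the shifted grids, since for $n\ge2m$ the times $\lfloor ni/m\rfloor/n$ are at least $1/(2m)$ apart, and likewise for $m'$. The Borel case thus follows from the continuous one. \qed

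\medskip
Consider a loss which has the form in Lemma \ref{lem:minimax} on every $\cM_j$. For fixed $j$ that lemma gives $w\in\cW_j$ with $\rho_w\le2/j$ on $\cM_j$. By Lemma \ref{lem:cont} we have $w\in\cW_{j,n}$ and $R_{j,n}(w)\le2/j$ for all large $n$. Hence the minimax weights satisfy $j_n\to\infty$, and for each $P\in\cM$
\begin{equation}\label{key}
\limsup_{n\to\infty}\rho_{w^n}(P)\le0,\qquad\sum_mw^n_m\E_P\big[|\xi^n_m-\xi_m|\wedge1\big]\to0.
\end{equation}
Since $\|\delta_x-\delta_y\|$ and $|\cos x-\cos y|$ are at most $2(|x-y|\wedge1)$, the second relation allows us to replace $\xi^n_m$ by $\xi_m$ in all estimators. We write $Q_n=\sum_mw^n_m\delta_{\xi_m}$. From $j_n\to\infty$ we obtain
\begin{equation}\label{weak}
\int f\,dQ_n\longrightarrow\int f\,dQ\quad\text{weakly in }L^2(P)
\end{equation}
for each bounded continuous $f$.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.} Let $a=e^{-V/2}$. We take $H=\R^2$ and
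\[
Y_m=\big(\cos\xi_m,\cos(\sqrt2\,\xi_m)\big),\qquad\Phi(x,y)=x^2-y,\qquad g_m=0.
\]
Then $Y^P=(a,a^2)$ and $\Phi(Y^P)=0$. So Lemma \ref{lem:minimax} applies to the loss \eqref{loss}, and \eqref{key} and \eqref{weak} hold. With $a_n=\int\cos x\,Q_n(dx)$ and $a_n'=\int\cos(\sqrt2\,x)\,Q_n(dx)$ we have
\[
\E_P[(a_n-a)^2]=\rho_{w^n}(P)+\E_P[a_n']-2\E_P[a\,a_n]+\E_P[a^2].
\]
By \eqref{weak}, both $\E_P[a'_n]$ and $\E_P[a\,a_n]$ converge to $\E_P[a^2]$. Thus \eqref{key} gives $a_n\to a$ in $L^2(P)$. As $a>0$, we conclude that $\widehat V_n\pn V$. The last claim is Slutsky's lemma for stable convergence. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:baire}.} Clearly (c) implies (a). Assume (a), with estimators $\widetilde Q_n$. The functions $P\mapsto\E_P\|\widetilde Q_n\|^2$ converge pointwise to $\E_P\|Q\|^2$. By Lemma \ref{lem:cont} the $n$-th of them is continuous on $\cM_n$, and by Tietze's theorem its restriction to $\cM_n$ has a continuous extension to $\cM$. These extensions prove (b).

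Assume (b), with continuous functions $g_m$, which we may truncate to $[0,1]$. We identify measures with their Fourier transforms in $H=L^2(\gamma)$, viewed as a real Hilbert space. For $h\in H$ the function $x\mapsto\langle\delta_x,h\rangle$ is bounded and continuous. Hence $Y_m=\delta_{\xi_m}$ converges weakly to $Q$ in $L^2(P;H)$. We apply Lemma \ref{lem:minimax} with $\Phi=\|\cdot\|^2$ and use the corresponding minimax weights. Then $Q_n\to Q$ weakly in $L^2(P;H)$, and \eqref{key} says that $\limsup_n\E_P\|Q_n\|^2\le\E_P\|Q\|^2$. So the convergence is strong, which proves (c). \qed

\subsection{Proof of Theorem \ref{thm:pure} (a) and Corollary \ref{cor:cojump}}\label{sec:pure}

We begin with two facts on mixtures. First, a closed convex set $\cC$ of laws contains $\int\nu\,\Pi(d\nu)$ for every probability measure $\Pi$ on $\cC$, by the law of large numbers. If this mixture is an extreme point of $\cC$, then $\Pi$ is a point mass. Otherwise $\int f\,d\nu$ would be nonconstant under $\Pi$ for some bounded continuous $f$, and splitting $\Pi$ at a suitable level of $\int f\,d\nu$ would write the mixture as a proper convex combination of two different elements of $\cC$.

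Second, a sequence of random probability measures is tight if the sequence of their mean measures is tight. So for a closed family $\cL$ the set of all mixtures of members of $\cL$ is closed, and it equals the closed convex hull. Together the two facts give the description of closed pure families stated before Theorem \ref{thm:pure}.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:pure} (a).} We apply Lemma \ref{lem:minimax} with $H=L^2(\gamma)$, $Y_m=\delta_{\xi_m}$ and $g_m=0$, and with $\Phi$ the distance from the convex set $\cC$. Then $\Phi(Q)=0$, and \eqref{key} gives $\E_P[\Phi(Q_n)]\to0$.

Fix $P\in\cM$. By \eqref{weak} the mean measures of $Q_n$ converge, so the sequence $(Q_n,Q)$ is tight. Let $(Q',Q'')$ be its limit in law along a subsequence. Then $\Phi(Q')=0$, so $Q'\in\cC$ almost surely. Testing \eqref{weak} against bounded continuous functions of $Q$ shows that
\[
\E\Big[\int f\,dQ'\Bigm|Q''\Big]=\int f\,dQ''
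\]
for all $f$ in a countable determining class. Thus $Q''$ is the mixture formed with the conditional law of $Q'$ given $Q''$. Since $Q''$ has the law of $Q$, it is almost surely an extreme point of $\cC$. By the first fact above, $Q'=Q''$ almost surely. This holds for every convergent subsequence, so $\|Q_n-Q\|\pn0$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:cojump}.} We first estimate the positions of the jumps. Let $M=m^2$. We rank the indices $i$ with $|\Delta^M_iX|>M^{-1/4}$ by decreasing value of $|\Delta^M_iX|+M^{-1/4}i/M$. Let $\widehat\kappa_{m,l}$ be the fractional part of $mi_l/M$, where $i_l$ is the index of rank $l$, and set $\widehat\kappa_{m,l}=2$ if there is no such index. We claim that
\begin{equation}\label{kappa}
\widehat\kappa_{m,l}-\kappa_{m,l}\pn0\qquad\text{for each }l.
\end{equation}

For $\eps>0$ the jumps larger than $\eps$ have bounded intensity. Hence the increment which contains such a jump differs from it by $O_P(M^{-1/2})$. This follows from \eqref{est1}, by compensation for the part before the jump and directly for the part after it. All other increments are eventually at most $2\eps$, since $X$ is c\`adl\`ag. On $\{l\le J\}$ the interval with index $i_l$ therefore contains $S_l$ with probability tending to one, and then $|mi_l/M-mS_l|\le1/m$. As $\kappa_{m,l}$ is asymptotically uniform, \eqref{kappa} holds on $\{l\le J\}$.

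On $\{J<\infty\}$ we have $\int_0^1F_t(\R^d)\,dt<\infty$. To see this, let $J^\eps$ count the jumps larger than $\eps$ and let $I^\eps$ be its compensator, and apply Fatou's lemma to the positive local martingales $2^{-J^\eps}e^{I^\eps/2}$. On this event, $X$ minus its jumps equals $B+X^c-\int_0^\cdot\!\int xF_t(dx)dt$. The increments of this process are uniformly $O((M^{-1}\log M)^{1/2})$, by L\'evy's modulus of continuity and the Cauchy--Schwarz inequality. So eventually exactly $J$ indices are ranked, and \eqref{kappa} holds on $\{l>J\}$ as well.

It follows that $(\xi_m,\widehat\kappa_m)$ converges stably. Its conditional limit law belongs to the family $\cL$ of laws of $(\sqrt{v(\kappa)}\,N,\kappa)$, where $\kappa$ has one of the laws $\lambda_j$, $0\le j\le\infty$, the function $v\ge0$ is Borel, and $N$ is an independent standard normal variable. We show that $\cL$ is pure.

Let $\cC'$ be the set of laws of $(\sqrt\Lambda\,N,\kappa)$, where $N$ is independent of $(\Lambda,\kappa)$ and the law of $\kappa$ is a mixture of the $\lambda_j$. This set is convex and contains $\cL$. It is closed, because tightness of $\sqrt\Lambda\,N$ implies tightness of $\Lambda$, and the $\lambda_j$ form a compact set. By uniqueness of Laplace transforms, an element of $\cC'$ determines the law of $(\Lambda,\kappa)$. Suppose that the member of $\cL$ given by $v$ and $j$ is the midpoint of two elements of $\cC'$. Under both of them, $\Lambda=v(\kappa)$ almost surely and the law of $\kappa$ is absolutely continuous with respect to $\lambda_j$. The measures $\lambda_0,\lambda_1,\ldots,\lambda_\infty$ are mutually singular, so this law is $\lambda_j$. Hence the two elements coincide, and $\cL$ is pure.

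The proof of Theorem \ref{thm:pure} (a) now applies to the $\R^\N$-valued statistics $(\xi_m,\widehat\kappa_m)$, each of which has only finitely many nonconstant coordinates. We replace $\gamma$ by $\sum_{l\ge1}2^{-l}\gamma_l$, where $\gamma_l$ is the standard normal law on the first $l$ coordinates, and in \eqref{risk} we replace $|x-y|\wedge1$ by $\|\delta_x-\delta_y\|$. Taking the first marginal of the resulting estimator proves the claim. \qed

\subsection{Proof of Theorems \ref{thm:pure} (b) and \ref{thm:single}}

Let $P\in\cB$ and $RV_n(t)=\sum_{i\le nt}(\Delta^n_iX)^2$. It\^o's formula and \eqref{est1} give
\begin{equation}\label{rv}
RV_n(t)-[X,X]_t=O_P(n^{-1/2}).
\end{equation}
In both proofs we construct a Borel statistic $\zeta_n$ and set $T_n=RV_n(1)+n^{-1/4}\zeta_n$. Then $n^{1/4}(T_n-[X,X]_1)$ has the same stable limit as $\zeta_n$. We write $\nu^{\leftarrow}$ for the quantile function of a law $\nu$, and for $n\ge2$ we set
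\[
U_n=\frac12+\frac1\pi\arctan\frac{\Delta^n_1X}{\Delta^n_2X},
\]
with $U_n=1/2$ if the denominator vanishes. Let $U_n'$ be the same expression for $W$. By \eqref{est2} we have $U_n-U_n'\pn0$. The variable $U'_n$ is uniform, $\sigma(W)$-measurable, and independent of the increments of $W$ after time $2/n$. Hence $U_n$ converges stably, with the uniform law on $(0,1)$ as conditional limit law.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:pure} (b).} There are $\mu\in\cL$ and a probability measure $\Pi$ on $\cL$, not a point mass, with $\mu=\int\nu\,\Pi(d\nu)$. Let $\beta=(\beta_i)_{i\ge1}$ be a sequence of independent fair bits. Choose a Borel map $\psi:\{0,1\}^\N\to\operatorname{supp}\Pi$ which is almost surely continuous at $\beta$ and such that $\psi(\beta)$ has law $\Pi$. Such a map is obtained by reading $\beta$ as a binary expansion and matching nested countable partitions of $\operatorname{supp}\Pi$, with diameters tending to zero, with nested intervals of the corresponding lengths.

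Let $D$ be the denominator of $[X,X]_{1/2}$ in lowest terms, with $D=\infty$ if this number is irrational. Let $D_n$ be the smallest $l\in\N$ such that $RV_n(1/2)$ is within $n^{-1/4}$ of a multiple of $1/l$. Then $D_n$ is $\cF_{1/2}$-measurable and $D_n\le\lceil n^{1/4}\rceil$. By \eqref{rv} we have $D_n\pn D$ in $\N\cup\{\infty\}$. With $t(l,i)=\frac12+\frac i{2l^2}$ define
\[
\beta_{n,i}=1\big\{X_{\lceil nt(D_n,i)\rceil/n}-X_{\lceil nt(D_n,i-1)\rceil/n}\ge-n^{-1/3}\big\}\quad\text{for }i\le D_n,
\]
and $\beta_{n,i}=0$ for $i>D_n$. Our statistic is
\[
\zeta_n=\psi(\beta_n)^{\leftarrow}(U_n).
\]

On $\{D<\infty\}$ we have $D_n=D$ with probability tending to one, and by \eqref{est1} rounding the times changes the increments by $O_P(n^{-1/2})$. So with probability tending to one $\beta_n$ equals the sequence $\beta^*$ given by
\[
\beta^*_i=1\{X_{t(D,i)}-X_{t(D,i-1)}\ge0\}\ \text{ for }i\le D,\qquad\beta_i^*=0\ \text{ for }i>D.
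\]
On this event $\zeta_n$ therefore converges stably with $Q=\psi(\beta^*)$.

On $\{D=\infty\}$ we compare $\beta_n$ with the sequence $\beta'_n$ defined by $\beta'_{n,i}=1\{W_{t(D_n,i)}\ge W_{t(D_n,i-1)}\}$ for $i\le D_n$ and by zero otherwise. For fixed $i$, \eqref{est2}, right continuity of $\sigma$ and conditional dominated convergence give
\[
l\,\E\big[|X_{t(l,i)}-X_{1/2}-\sigma_{1/2}(W_{t(l,i)}-W_{1/2})|\bigm|\cF_{1/2}\big]\to0
\]
almost surely as $l\to\infty$. We may insert $l=D_n$, which is $\cF_{1/2}$-measurable. The rounding errors and the margin $n^{-1/3}$ are $o_P(1/D_n)$. Given $\cF_{1/2}$, the Brownian increments in $\beta_n'$ are centred normal with variance $1/(2D_n^2)$, and $\sigma_{1/2}>0$. It follows that $P(\beta_{n,i}\ne\beta'_{n,i},\,D=\infty)\to0$ for each $i$.

Let $Y_1$ be bounded and $\cF_{1/2}$-measurable with $Y_1=0$ on $\{D<\infty\}$, and let $Y_2$ be a bounded function of the increments of $W$ after time $1/2+\eps$. Given $\cF_{1/2}$, the first $D_n$ entries of $\beta_n'$ are independent fair bits, and they are independent of $Y_2$ once $1/(2D_n)\le\eps$. For bounded continuous $f$ and a function $g$ of finitely many bits we obtain
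\begin{align*}
\E[Y_1Y_2f(U_n')g(\beta'_n)]&=\E[Y_1f(U'_n)]\,\E[Y_2]\,\E[g(\beta)]+o(1)\\
&\to\E[Y_1Y_2]\,\E[f(U)]\,\E[g(\beta)],
\end{align*}
where $U$ is uniform. The products $Y_1Y_2$ are total in $L^2(\cF_{1/2}\vee\sigma(W))$ restricted to $\{D=\infty\}$, and $(U_n',\beta_n')$ is measurable for this $\sigma$-field. Hence $(U_n,\beta_n)$ converges stably on $\{D=\infty\}$ to $(U,\beta)$, where $U$, $\beta$ and $X$ are independent. The map $(u,x)\mapsto\psi(x)^{\leftarrow}(u)$ is continuous wherever $\psi$ is continuous at $x$ and $\psi(x)^{\leftarrow}$ is continuous at $u$. This holds almost surely at $(U,\beta)$. So on $\{D=\infty\}$ the statistic $\zeta_n$ converges stably with $Q=\mu$. In both cases $Q\in\cL$.

Finally, let $X=\sigma W$ and $h(\sigma^2)=\E\|Q-\mu\|$. Then $h$ vanishes at irrational points. At a rational point it equals $\E\|\psi(\beta_1,\ldots,\beta_D,0,0,\ldots)-\mu\|$, and as $D\to\infty$ this tends to $\int\|\nu-\mu\|\,\Pi(d\nu)>0$. Thus $h$ has no point of continuity in $[1,2]$. If $\widetilde Q_n$ were consistent, $h$ would be the pointwise limit of the functions $\sigma^2\mapsto\E\|\widetilde Q_n-\mu\|$. These are continuous by Scheff\'e's lemma, which contradicts Baire's theorem. The same reasoning applies to the variance in Example \ref{ex:bias}. \qed

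\medskip
\noindent\emph{Proof of Theorem \ref{thm:single}.} The density of $\nu_0=\cN(0,1)$ is at most $\sqrt2$ times that of $\cN(0,2)$. Hence $\nu_1=2\,\cN(0,2)-\nu_0$ is a probability measure. For $x\in\{0,1\}^\N$ put $\sigma^2(x)=1+2\sum_{i\ge1}3^{-i}x_i$, and let $\ell_n=\lceil\log_{10}n\rceil$. Let $\widehat x_n$ be the $\ell_n$-th digit of a sequence $x$ which minimizes $|RV_n(1)-\sigma^2(x)|$, where we take the smaller value of $\sigma^2(x)$ in case of a tie. We set
\[
\zeta_n=\nu_{\widehat x_n}^{\leftarrow}(U_n).
\]
Two sequences which differ in one of the first $\ell_n$ digits give values of $\sigma^2$ at least $3^{-\ell_n}$ apart, and $n^{1/2}3^{-\ell_n}\to\infty$. For $X=\sigma(x)W$ it therefore follows from \eqref{rv} that $P(\widehat x_n=x_{\ell_n})\to1$.

Our family has two kinds of members. In the first kind, $x$ is deterministic and eventually zero. Then $\zeta_n$ converges stably to $\cN(0,1)$. In the second kind we fix integers $0=L_0<L_1<\ldots$, and $x$ is constant on each block $(L_{s-1},L_s]$, with independent fair bits as values. For large $n$ the pair $(x_{\ell_n},U'_n)$ is then independent of any fixed number of blocks together with the increments of $W$ after any fixed positive time. So $\zeta_n$ converges stably to $(\nu_0+\nu_1)/2=\cN(0,2)$.

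Suppose that $\widetilde V_n$ is consistent for all members of the first kind. Let $p_n(x)$ be the probability of $\{\widetilde V_n<3/2\}$ when $X=\sigma(x)W$. It is continuous in $x$, and $p_n(x)\to1$ if $x$ is eventually zero. We choose integers $n_s$ and $L_s$ recursively, starting from $n_0=L_0=0$. First take $n_s>n_{s-1}$ such that $p_{n_s}(x)>0.9$ for the finitely many $x$ which vanish beyond $L_{s-1}$. Then, by continuity, take $L_s>L_{s-1}$ such that $p_{n_s}(x)>0.8$ whenever $x$ vanishes on $(L_{s-1},L_s]$. For the member of the second kind with these blocks we have $V=2$, but $P(\widetilde V_{n_s}<3/2)\ge0.4$ for every $s$. \qed

\begin{thebibliography}{99}\small

\bibitem[A\"it-Sahalia and Jacod(2014)]{AJ}
A\"it-Sahalia, Y. and J. Jacod (2014). \emph{High-Frequency Financial Econometrics}. Princeton University Press.

\bibitem[Balder(1991)]{Bal}
Balder, E. J. (1991). On equivalence of strong and weak convergence in $L_1$-spaces under extreme point conditions. \emph{Israel J. Math.} 75, 21--47.

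\bibitem[Berkes and Cs\'aki(2001)]{BC}
Berkes, I. and E. Cs\'aki (2001). A universal result in almost sure central limit theory. \emph{Stochastic Process. Appl.} 94, 105--134.

\bibitem[Boeken et~al.(2026)]{BSGM}
Boeken, P., E. Skapinakis, K. Genin and J. M. Mooij (2026). Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946.

\bibitem[Christensen et~al.(2017)]{CPTV}
Christensen, K., M. Podolskij, N. Thamrongrat and B. Veliyev (2017). Inference from high-frequency data: A subsampling approach. \emph{J. Econometrics} 197, 245--272.

\bibitem[Cover(1973)]{Cov}
Cover, T. M. (1973). On determining the irrationality of the mean of a random variable. \emph{Ann. Statist.} 1, 862--871.

\bibitem[Debussche and Fournier(2013)]{DF}
Debussche, A. and N. Fournier (2013). Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} 264, 1757--1778.

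\bibitem[Dembo and Peres(1994)]{DP}
Dembo, A. and Y. Peres (1994). A topological criterion for hypothesis testing. \emph{Ann. Statist.} 22, 106--117.

\bibitem[Denker and Tabacu(2015)]{DT}
Denker, M. and L. Tabacu (2015). Logarithmic quantile estimation for rank statistics. \emph{J. Stat. Theory Pract.} 9, 146--170.

\bibitem[Fournier and Printems(2010)]{FP}
Fournier, N. and J. Printems (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 343--360.

\bibitem[Jacod and Protter(2012)]{JP}
Jacod, J. and P. Protter (2012). \emph{Discretization of Processes}. Springer.

\bibitem[Jacod and Rosenbaum(2013)]{JR}
Jacod, J. and M. Rosenbaum (2013). Quarticity and other functionals of volatility: Efficient estimation. \emph{Ann. Statist.} 41, 1462--1484.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

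\bibitem[Kalnina(2011)]{Kal}
Kalnina, I. (2011). Subsampling high frequency data. \emph{J. Econometrics} 161, 262--283.

\bibitem[Le~Cam and Schwartz(1960)]{LS}
Le Cam, L. and L. Schwartz (1960). A necessary and sufficient condition for the existence of consistent estimates. \emph{Ann. Math. Statist.} 31, 140--150.

\bibitem[Liu and Neufeld(2019)]{LN}
Liu, C. and A. Neufeld (2019). Compactness criterion for semimartingale laws and semimartingale optimal transport. \emph{Trans. Amer. Math. Soc.} 372, 187--231.

\bibitem[Musielak and Orlicz(1959)]{MO}
Musielak, J. and W. Orlicz (1959). On generalized variations (I). \emph{Studia Math.} 18, 11--41.

\bibitem[Mykland and Zhang(2017)]{MZ}
Mykland, P. A. and L. Zhang (2017). Assessment of uncertainty in high frequency data: The observed asymptotic variance. \emph{Econometrica} 85, 197--231.

\bibitem[Odell and Rosenthal(1975)]{OR}
Odell, E. and H. P. Rosenthal (1975). A double-dual characterization of separable Banach spaces containing $\ell^1$. \emph{Israel J. Math.} 20, 375--384.

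\bibitem[Politis and Romano(1994)]{PR}
Politis, D. N. and J. P. Romano (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.

\bibitem[Vetter(2020)]{Vet}
Vetter, M. (2020). A universal approach to estimate the conditional variance in semimartingale limit theorems. arXiv:2003.10703.

\bibitem[Visintin(1984)]{Vis}
Visintin, A. (1984). Strong convergence results related to strict convexity. \emph{Comm. Partial Differential Equations} 9, 439--466.

\end{thebibliography}
\end{document}
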